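\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Hn}{H^2_{\mathbb C^n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{\bf How far is a subnormal block Toeplitz operator\\ from being normal or analytic\,?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a version of Abrahamse's Theorem for all matrix-valued symbols of bounded type, with no coprimeness or singularity assumption. Up to a remainder contained in a model space, a subnormal block Toeplitz operator with such a symbol is the direct sum of a normal operator and an analytic Toeplitz operator. For rational symbols the remainder is finite dimensional, and the characteristic polynomial of the symbol decides whether the operator is normal. We show that the remainder cannot be removed, which disproves a conjecture of Curto, Hwang, Kang and Lee. Finally, we disprove a conjecture of Curto, Hwang and Lee by constructing a scalar subnormal Toeplitz operator with finite rank self-commutator that is neither normal nor analytic, even up to unitary equivalence.
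\end{abstract}

\section{Introduction}

A scalar subnormal Toeplitz operator with a symbol of bounded type is normal or analytic \cite{Ab}. For matrix-valued symbols the two behaviors can coexist, as $T_{z+\overline z}\oplus T_z$ shows. The known matrix versions of this theorem impose a condition on the poles of the symbol that rules out such coexistence. In this paper we impose no condition and describe what happens in general. The idea is to factor the characteristic polynomial of the symbol over the field of functions of bounded type. The factors with bounded coefficients produce an analytic Toeplitz operator, and the others produce a normal operator.

We first fix notation. An operator $T$ is {\it hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$, and {\it subnormal} if it is the restriction of a normal operator to an invariant subspace. Let $\D$ be the unit disk, $\T$ the unit circle, and $P$ the orthogonal projection of $L^2_{\C^n}$ onto $\Hn$. For $\Phi\in L^\infty_{M_n}$, the Toeplitz and Hankel operators are
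$$
T_\Phi f:=P(\Phi f),\qquad H_\Phi f:=(I-P)(\Phi f)\qquad(f\in\Hn).
$$
(We omit the customary flip in $H_\Phi$.) We call $T_\Phi$ {\it analytic} if $\Phi\in H^\infty_{M_n}$. If $\Phi$ is {\it normal}, that is, $\Phi^*\Phi=\Phi\Phi^*$ a.e., then
\begin{equation}\label{comm}
[T_\Phi^*,T_\Phi]=H_{\Phi^*}^*H_{\Phi^*}-H_\Phi^*H_\Phi .
\end{equation}
The following extension of Cowen's theorem \cite{Co2} is used throughout.

\medskip\noindent
{\bf Hyponormality of Block Toeplitz Operators} (Gu, Hendricks and Rutherford \cite{GHR}). {\it $T_\Phi$ is hyponormal if and only if $\Phi$ is normal and there is $K\in H^\infty_{M_n}$ with $\|K\|_\infty\le1$ and $\Phi-K\Phi^*\in H^\infty_{M_n}$.}

\medskip
Let $\cN$ be the field of quotients of $H^\infty$. Its elements are regarded both as meromorphic functions on $\D$ and as measurable functions on $\T$. A function in $\cN\cap L^\infty$ becomes analytic after multiplication by a suitable inner function. A matrix function is of {\it bounded type} if its entries lie in $\cN$. By the Beurling--Lax--Halmos Theorem, every closed $z$-invariant subspace of $\Hn$ equals $\Theta H^2_{\C^m}$ for an inner $\Theta\in H^\infty_{M_{n\times m}}$. If $\Phi$ is of bounded type, the inner function of $\ker H_\Phi$ is square \cite[Theorem 2.2]{GHR}.

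For $\Phi$ of bounded type, factor
$$
\chi_\Phi(\lambda):=\det(\lambda-\Phi)\in\cN[\lambda]
$$
into monic irreducible polynomials over $\cN$. We call such a factor $p$
\begin{itemize}
\item {\it constant} if $p=\lambda-c$ with $c\in\C$;
\item {\it analytic} if $p\in H^\infty[\lambda]$ and $p$ is not constant;
\item {\it polar} if $p\notin H^\infty[\lambda]$.
\end{itemize}
We write $m(\Phi)$ for the sum of the degrees of the analytic factors, counted with multiplicity.

Section 2 reviews earlier work and two conjectures. Section 3 contains the main result, Theorem \ref{main}. In Section 4 we show that its remainder term is unavoidable. Section 5 treats scalar Toeplitz operators with finite rank self-commutators.

\section{Abrahamse's theorem and two conjectures}

Halmos's Problem 5 \cite{Hal} asks whether a subnormal Toeplitz operator must be normal or analytic. Cowen and Long \cite{CoL} found a counterexample, with a self-commutator of infinite rank. The positive results are usually stated under two conditions that every subnormal $T_\Phi$ satisfies:
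\begin{itemize}
\item[(i)] $T_\Phi$ is hyponormal;
\item[(ii)] $\ker[T_\Phi^*,T_\Phi]$ is invariant under $T_\Phi$.
\end{itemize}

\noindent{\bf Abrahamse's Theorem} (\cite{Ab}). {\it Let $\phi\in L^\infty$, with $\phi$ or $\overline\phi$ of bounded type. If $T_\phi$ satisfies {\rm(i)} and {\rm(ii)}, then it is normal or analytic.}

\medskip
Curto, Hwang and Lee \cite[Theorem 3.5]{CHL1} obtained the same conclusion for block Toeplitz operators. They assumed that $\Phi$ and $\Phi^*$ are of bounded type and that the analytic and co-analytic parts of $\Phi$ satisfy a coprimeness condition with respect to a scalar inner function. The condition was relaxed in \cite{CHL2}, \cite{CHKL} and \cite{ACHLP}; see \cite{ZLZ} for a variant in which (ii) is replaced by the hyponormality of $T_\Phi^2$. The most general result we know is \cite[Theorem 7.3]{CHL3}. It gives the normality of $T_\Phi$ when $\Phi$ has a {\it tensored-scalar singularity}, that is,
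\begin{equation}\label{tss}
\ker H_\Phi\subseteq\omega\Hn\quad\hbox{for a nonconstant inner function $\omega$.}
\end{equation}
This requires $\Phi$ to be singular in all directions at once. For general rational symbols the following was proposed.

\medskip\noindent
{\bf Conjecture A} (\cite{CHKL}; see also \cite{CHL4}). {\it A subnormal Toeplitz operator with a matrix-valued rational symbol is unitarily equivalent to the direct sum of a normal operator and an analytic Toeplitz operator.}

\medskip
The second conjecture concerns scalar symbols that need not be of bounded type.

\medskip\noindent
{\bf Conjecture B} (\cite[Conjecture 4.1]{CHL1}). {\it If $T_\phi$ is subnormal and $[T_\phi^*,T_\phi]$ has finite rank, then $T_\phi$ is normal or analytic.}

\medskip
Both are close to a theorem of Yakubovich \cite{Ya}: a pure subnormal operator with finite rank self-commutator, whose minimal normal extension has no eigenvalues, is unitarily equivalent to an analytic block Toeplitz operator. We shall see that eigenvalues do occur for Toeplitz operators, and that both conjectures fail for this reason.

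Algebraic curves attached to a symbol are central in \cite{Ya}. The determinantal identity in Lemma \ref{polar} below is analogous to Liv\v sic's generalized Cayley--Hamilton theorem \cite{LKMV}. Our proofs do not rely on either theory.

\section{Abrahamse's Theorem without coprimeness}

In this section $T:=T_\Phi$ is hyponormal and $\cM:=\ker[T^*,T]$. We fix $K\in H^\infty_{M_n}$ with $\|K\|_\infty\le1$ and
$$
G:=\Phi-K\Phi^*\in H^\infty_{M_n}.
$$
In particular, if $\Phi^*$ is of bounded type, then so is $\Phi$. Three lemmas precede the main theorem.

\begin{lem}\label{basic}
We have $\ker H_{\Phi^*}\subseteq\cM$. If $f\in\cM$, then $\|KH_{\Phi^*}f\|=\|H_{\Phi^*}f\|$ and
\begin{equation}\label{pencil}
Tf-KT^*f=Gf .
\end{equation}
\end{lem}

\begin{proof}
For $f\in\Hn$ we have $H_\Phi f=(I-P)(KH_{\Phi^*}f)$, so that
$$
\|H_\Phi f\|\le\|KH_{\Phi^*}f\|\le\|H_{\Phi^*}f\|.
$$
By (\ref{comm}), $f\in\cM$ exactly when both inequalities are equalities. In that case $H_\Phi f=KH_{\Phi^*}f$. Subtracting this from $\Phi f=K\Phi^*f+Gf$ gives (\ref{pencil}).
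\end{proof}

The next lemma is the key step. It shows that large joint eigenvalues of $\Phi$ and $\Phi^*$ lie on the zero set of the polynomial
$$
D(\lambda,w):=\det\bigl(\lambda-wK(0)-G(0)\bigr)\in\C[\lambda,w].
$$
Note that $D$ has total degree $n$ and that the coefficient of $\lambda^n$ is $1$.

\begin{lem}\label{key}
Assume (ii). Let $\lambda,w\in\C$ with $|\lambda|>\|\Phi\|_\infty$. Suppose there is $g\in L^2_{\C^n}\setminus\Hn$ such that
$$
f:=(\Phi-\lambda)g,\qquad f':=(\Phi^*-w)g\qquad\hbox{and}\qquad\Phi^*f
$$
all belong to $\Hn$. Then $D(\lambda,w)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}, $f\in\cM$. By (ii) and the Neumann series, $u:=(T-\lambda)^{-1}f\in\cM$. Hence
$$
T^*f=T^*(T-\lambda)u=(T-\lambda)T^*u .
$$
On the other hand, $(\Phi-\lambda)f'=(\Phi^*-w)f\in\Hn$, so that
$$
T^*f=(T-\lambda)f'+wf=(T-\lambda)(f'+wu).
$$
Thus $T^*u=f'+wu$, while $Tu=f+\lambda u$. Substituting in (\ref{pencil}) gives
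$$
(\lambda-wK-G)u=Kf'-f=(\lambda-wK-G)g\quad\hbox{a.e. on }\T.
$$
Since $u\ne g$, the $H^\infty$-function $\det(\lambda-wK-G)$ vanishes on a subset of $\T$ of positive measure. It therefore vanishes identically, and in particular at $0$.
\end{proof}

Now let $\Phi$ be of bounded type, and let $r$ be the product of the distinct irreducible factors of $\chi_\Phi$. Then $r(\Phi)$ is nilpotent and normal a.e., so $r(\Phi)=0$. B\'ezout's identity in $\cN[\lambda]$ gives idempotents $\Pi_p\in\cN[\Phi]$, one for each factor $p$, with
$$
\sum_p\Pi_p=I,\qquad \operatorname{ran}\Pi_p=\ker p(\Phi).
$$
On $\T$ the $\Pi_p$ are normal. So they are mutually orthogonal projections, and they commute with $\Phi$ and $\Phi^*$.

\begin{lem}\label{polar}
Assume (ii), and let $p$ be a polar factor of $\chi_\Phi$. Then $\Phi^*\Pi_p$ is of bounded type and $D(\Phi,\Phi^*)\Pi_p=0$.
\end{lem}

\begin{proof}
For $\alpha\in\D$, write $p_\alpha\in\C[\lambda]$ for $p$ with its coefficients evaluated at $\alpha$. Since $p\notin H^\infty[\lambda]$, the roots of $p_\alpha$ are unbounded as $\alpha$ ranges over the complement of any discrete subset of $\D$.

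Consider the $\Phi$-invariant subspace
$$
V_0:=\{v\in\cN^n:\ \Pi_pv=v,\ K\Phi^jv=0\ \hbox{for all }j\ge0\}.
$$
For a.e. $\zeta\in\T$, the matrix $\Phi(\zeta)^*$ is a polynomial in $\Phi(\zeta)$. So for $v\in V_0$ we have $K\Phi^*v=0$, that is, $\Phi v=Gv$. If $V_0\ne\{0\}$, then $p$ divides $\det(\lambda-G)$, and the roots of $p_\alpha$ are bounded by $\|G\|_\infty$. Hence $V_0=\{0\}$.

By the Cayley--Hamilton theorem, the block column $L$ with entries $I-\Pi_p$, $K$, $K\Phi,\dots,K\Phi^{n-1}$ is then injective on $\cN^n$. So it has a left inverse over $\cN$. The entries of $L\Phi^*\Pi_p$ are $0$ and $(\Phi-G)\Phi^j\Pi_p$, which are of bounded type. Therefore $\Phi^*\Pi_p$ is of bounded type.

Now suppose that $B:=D(\Phi,\Phi^*)\Pi_p\ne0$. The subspace $B\cN^n$ is invariant under $\Phi$ and $\Phi^*$, and $B$ is injective on it because $B$ is normal a.e. Let the columns of $Y$ form a basis of this subspace. Then
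$$
\Phi Y=Y\Phi_1,\qquad\Phi^*Y=Y\Phi_2
$$
for commuting square matrices $\Phi_1,\Phi_2$ over $\cN$, and $\det D(\Phi_1,\Phi_2)\ne0$. Since $p(\Phi_1)=0$, the characteristic polynomial of $\Phi_1$ is a power of $p$. After multiplying $Y$ by a scalar function, we may assume that $Y\Phi_1^i\Phi_2^j$ has entries in $H^\infty$ for $i+j\le2$.

For $\alpha$ outside a discrete set, $\Phi_1$ and $\Phi_2$ are holomorphic at $\alpha$, $Y(\alpha)$ is injective, and $D(\Phi_1(\alpha),\Phi_2(\alpha))$ is invertible. Choose such an $\alpha$ for which $\Phi_1(\alpha)$ has an eigenvalue $\lambda$ with $|\lambda|>\|\Phi\|_\infty$. Then choose $x\ne0$ and $w\in\C$ with
$$
\Phi_1(\alpha)x=\lambda x,\qquad\Phi_2(\alpha)x=wx .
$$
The function $g:=Yx/(z-\alpha)$ satisfies the hypotheses of Lemma \ref{key}. Thus $D(\lambda,w)=0$, which contradicts the invertibility of $D(\Phi_1(\alpha),\Phi_2(\alpha))$.
\end{proof}

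We can now prove the main result.

\begin{thm}[\bf Abrahamse's Theorem for all symbols of bounded type]\label{main}
Let $\Phi\in L^\infty_{M_n}$, with $\Phi$ or $\Phi^*$ of bounded type. Suppose that
\begin{itemize}
\item[(i)] $T_\Phi$ is hyponormal; and
\item[(ii)] $\ker[T_\Phi^*,T_\Phi]$ is invariant under $T_\Phi$.
\end{itemize}
Then there is an orthogonal decomposition $\Hn=\cR\oplus\cA\oplus\cK$ in which
$$
T_\Phi=N\oplus\begin{bmatrix}T_\Phi|_{\cA}&*\\0&A\end{bmatrix},
$$
with the following properties.
\begin{itemize}
\item[(a)] $N$ is normal.
\item[(b)] $\cA=\Theta H^2_{\C^m}$, where $m=m(\Phi)$, $\Theta$ is inner, and $\Phi\Theta=\Theta\Psi$ for a normal $\Psi\in H^\infty_{M_m}$. Thus $T_\Phi|_\cA$ is unitarily equivalent to the analytic Toeplitz operator $T_\Psi$.
\item[(c)] $\cK\subseteq\Hn\ominus\theta\Hn$ for a scalar inner function $\theta$. If $\Phi$ is rational, $\theta$ can be taken to be a finite Blaschke product, so that $\dim\cK<\infty$.
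\end{itemize}
In particular, this holds whenever $T_\Phi$ is subnormal.
\end{thm}

\begin{proof}
Let $\Pi$ be the sum of the $\Pi_p$ over the analytic factors $p$. It has rank $m$ a.e. Let $q(\lambda,w)$ be the product of $D(\lambda,w)$ and the constant factors of $\chi_\Phi$, and let $d$ be its total degree. The coefficient of $\lambda^d$ in $q$ is $1$. By Lemma \ref{polar}, $\Phi^*(I-\Pi)$ is of bounded type and
\begin{equation}\label{rel}
q(\Phi,\Phi^*)(I-\Pi)=0 .
\end{equation}
Choose an inner function $\theta$ such that
\begin{equation}\label{theta}
\theta\Phi^i\Phi^{*j}(I-\Pi)\in H^\infty_{M_n}\quad(i+j\le d),\qquad
\theta\Phi^k\Pi\in H^\infty_{M_n}\quad(k<n).
\end{equation}
The second condition then holds for all $k$, because on $\operatorname{ran}\Pi$ the matrix $\Phi$ is annihilated by a monic polynomial in $H^\infty[\lambda]$ of degree at most $n$. The rest of the proof has four steps.

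\medskip
STEP 1: {\it The normal part.} Put $\mathcal D:=\theta(I-\Pi)\Hn$. For $f\in\mathcal D$ and $i+j\le d$, (\ref{theta}) gives
$$
T^iT^{*j}f=\Phi^i\Phi^{*j}f=T^{*j}T^if .
$$
By Lemma \ref{basic}, $T^{*j}f\in\cM$ for $j<d$. Define
$$
\cR:=\bigvee\{T^iT^{*j}f:\ f\in\mathcal D,\ i\ge0,\ 0\le j<d\}.
$$
This subspace is $T$-invariant, and $\cR\subseteq\cM$ by (ii). Again by (ii), $T^*T^ih=T^iT^*h$ for $h\in\cM$. Hence
$$
T^*(T^iT^{*j}f)=T^iT^{*(j+1)}f\qquad(j<d).
$$
The adjoint of (\ref{rel}) expresses $T^{*d}f$ as a linear combination of vectors $T^iT^{*j}f$ with $j<d$. So $\cR$ is also $T^*$-invariant. Thus $\cR$ reduces $T$, and $N:=T|_\cR$ is normal because $\cR\subseteq\cM$.

\medskip
STEP 2: {\it The analytic part.} Put
\begin{equation}\label{defA}
\cA:=\{f\in\Hn:\ \Pi f=f,\ \Phi^kf\in\Hn\ \hbox{for all }k\ge0\}.
\end{equation}
This closed subspace is invariant under $z$ and $\Phi$, and it contains $\theta\Pi\Hn$. Hence $\cA=\Theta H^2_{\C^m}$, where $\Theta$ is inner and $\Theta\Theta^*=\Pi$. The function $\Psi:=\Theta^*\Phi\Theta$ is analytic because $\Phi\cA\subseteq\cA$. It is normal because $\Pi$ commutes with $\Phi$. This proves (b).

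\medskip
STEP 3: {\it The two parts are orthogonal.} By (\ref{rel}), $q(N,N^*)$ annihilates $\mathcal D$. Since $N$ is normal, it follows that $\cR$ is spanned by the vectors $T^{*j}T^if$ with $f\in\mathcal D$, $i<d$ and $j\ge0$. For $h\in\cA$,
$$
\langle T^{*j}T^if,h\rangle=\langle\Phi^if,\Phi^jh\rangle=0,
$$
because $\Pi\Phi^if=0$ and $\Pi\Phi^jh=\Phi^jh$. So $\cR\perp\cA$.

\medskip
STEP 4: {\it The remainder.} We have $\theta\Hn\subseteq\mathcal D+\theta\Pi\Hn\subseteq\cR\oplus\cA$. Hence $\cK:=\Hn\ominus(\cR\oplus\cA)$ is orthogonal to $\theta\Hn$.

Suppose that $\Phi$ is rational. The coefficients of the factors of $\chi_\Phi$ are algebraic over $\C(z)$, and therefore so are the entries of $\Pi$. These entries are meromorphic in $\D$ and bounded on $\T$, and $\Pi=\Pi^*$ on $\T$. By reflection, $\Pi$ is meromorphic on the sphere, hence rational. So a finite Blaschke product satisfies (\ref{theta}).
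\end{proof}

For rational symbols we obtain a necessary and sufficient condition in place of (\ref{tss}).

\begin{cor}\label{rat}
Let $\Phi$ be rational, and let $T_\Phi$ satisfy (i) and (ii). Then $T_\Phi$ is normal if and only if $\chi_\Phi$ has no analytic factor.
\end{cor}

\begin{proof}
If $m=0$, then $T=N\oplus A$, where $A$ is hyponormal on a finite dimensional space. Such an $A$ is normal, since its self-commutator has trace zero.

Conversely, let $T$ be normal. By (\ref{comm}), $H_{\Phi^*}$ vanishes on $\cA$, and then (\ref{defA}) gives $\Phi^*\cA\subseteq\cA$. Thus $\Psi^*$ is analytic, and $\Psi$ is constant. Every analytic factor of $\chi_\Phi$ divides $\chi_\Psi$, so there are none.
\end{proof}

\begin{ex}
Let
$$
\Phi:=\begin{bmatrix}0&\overline z+2z\\2+z^2&0\end{bmatrix}.
$$
This symbol is normal, and $K=\operatorname{diag}(z,0)$ shows that $T_\Phi$ is hyponormal. Since $\ker H_\Phi=H^2\oplus zH^2$, condition (\ref{tss}) fails. The constant vector $(1,0)^t$ lies in $\ker H_\Phi$ but not in $\ker H_{\Phi^*}$, so $T_\Phi$ is not normal. The polynomial $\chi_\Phi=\lambda^2-(1+2z^2)(2+z^2)/z$ is irreducible and polar. By Corollary \ref{rat}, $T_\Phi$ is not subnormal.
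\end{ex}

We next recover \cite[Theorem 7.3]{CHL3}, with no assumption on $\Phi^*$. That theorem contains Abrahamse's Theorem and \cite[Theorem 3.5]{CHL1}, as explained in \cite{CHL3}.

\begin{cor}\label{old}
Let $\Phi$ be of bounded type and satisfy (\ref{tss}). If $T_\Phi$ satisfies (i) and (ii), then it is normal.
\end{cor}

\begin{proof}
By (\ref{defA}) and (\ref{tss}), $\overline\omega\cA\subseteq\cA$, so $\cA=\{0\}$. Theorem \ref{main} gives $\theta\Hn\subseteq\cR\subseteq\cM$. Hence there is an inner function $\delta$ with
$$
\delta H^2=\{h\in H^2:\ z^khx\in\cM\ \hbox{for all }k\ge0,\ x\in\C^n\}.
$$
Write $\ker H_\Phi=\Delta\Hn$ with $\Delta$ square and inner. Then $\omega$ divides $\Delta$, and $B:=\Phi\Delta\in H^\infty_{M_n}$.

First, $\det B$ is coprime to $\omega$. Suppose that a nonconstant inner function $\omega_1$ divides both. A square matrix with zero determinant over a nonzero commutative ring has a nonzero kernel \cite{Mc}. Applied to $H^\infty/\omega_1H^\infty$, this gives $v\in H^\infty_{\C^n}\setminus\omega_1H^\infty_{\C^n}$ with $Bv\in\omega_1H^\infty_{\C^n}$. Then $\overline\omega_1\Delta v\in\ker H_\Phi=\Delta\Hn$, a contradiction.

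Second, $\delta$ is coprime to $\omega$. Let $\omega_1$ divide both. For $x\in\C^n$, the function $f:=\delta\overline\omega_1\Delta(\operatorname{adj}B)x$ lies in $\delta\Hn\subseteq\cM$. By (ii),
$$
z^k\delta\overline\omega_1(\det B)x=T(z^kf)\in\cM\qquad(k\ge0).
$$
So $\omega_1$ divides $\det B$ and is constant.

For $f\in\delta\Hn$, let $x_f$ and $y_f$ be the coefficients of $\overline z$ in $\Phi^*f$ and $\Phi f$. Applying (\ref{pencil}) and (\ref{comm}) to $f$ and to $zf$ gives $Kx_f=y_f$ and $|x_f|=|y_f|$. If $y\in\C^n$ is orthogonal to every $y_f$, then the row $\delta y^*\Phi$ is analytic. Multiplying it by $\Delta\operatorname{adj}B$, we see that $\omega$ divides $\delta(\det B)y^*$, so $y=0$. Thus the $y_f$ fill $\C^n$, and $K$ is a constant unitary matrix. By (\ref{comm}), $T$ is normal.
\end{proof}

\section{The remainder cannot be removed}

We shall use the following obstruction twice. For minimal normal extensions and their uniqueness, see \cite{Con}.

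\begin{lem}\label{obs}
Let $S$ be the restriction of a normal operator $U$ to an invariant subspace $\mathcal H$. Suppose that $U$ has a simple eigenvalue whose eigenvector $e$ is neither in $\mathcal H$ nor orthogonal to $\mathcal H$. Then $S$ is not unitarily equivalent to $N\oplus T_\Psi$ with $N$ normal and $\Psi\in H^\infty_{M_m}$. (Either summand may be absent.)
\end{lem}

\begin{proof}
The projection onto $\C e$ is a spectral projection of $U$, so $e$ lies in the reducing subspace generated by $\mathcal H$. We may therefore assume that $U$ is the minimal normal extension.

If $S=N\oplus T_\Psi$, then $T_\Psi$ is hyponormal, so $\Psi$ is normal. Hence $U$ is the direct sum of $N$ and multiplication by $\Psi$ on $\bigvee_k\Psi^{*k}H^2_{\C^m}$. The eigenspaces of the second summand are $z$-invariant subspaces of $L^2_{\C^m}$, so they are zero or infinite dimensional. Thus $e$ lies in the space of $N$, which is contained in $\mathcal H$. This is a contradiction.
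\end{proof}

\begin{thm}\label{conjA}
Conjecture A is false. For
$$
\Phi:=\frac12\begin{bmatrix}1+z&z-z^2\\1-\overline z&-1-z\end{bmatrix},
$$
the operator $T_\Phi$ is subnormal, but it is not unitarily equivalent to the direct sum of a normal operator and an analytic block Toeplitz operator.
\end{thm}

\begin{proof}
For $t\in\T$ put $e_0:=(\overline t+\overline t^{\,2})/\sqrt2$ and $e_1:=(1-t)/\sqrt2$. The map
$$
(f_0,f_1)^t\mapsto f_0(t^2)e_0+f_1(t^2)e_1
$$
is unitary from $L^2_{\C^2}$ onto $L^2$, and it carries $H^2_{\C^2}$ onto $\C e_0\oplus H^2$. With $z=t^2$ we have
$$
2te_0=(1+z)e_0+(1-\overline z)e_1,\qquad 2te_1=(z-z^2)e_0-(1+z)e_1 .
$$
So $T_\Phi$ is unitarily equivalent to the compression $S$ of multiplication by $t$ to $\C e_0\oplus H^2$. Explicitly, $Sf=tf$ for $f\in H^2$, and $Se_0=\frac12e_0+\frac1{\sqrt2}$.

Define a linear map into $L^2\oplus\C$ by
$$
f\mapsto(f,0)\quad(f\in H^2),\qquad e_0\mapsto\Bigl(\frac1{\sqrt2\,(t-\frac12)},\ \frac1{\sqrt3}\Bigr).
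$$
The function $1/(\sqrt2\,(t-\frac12))$ is orthogonal to $H^2$ and has squared norm $\frac23$, so this map is an isometry. It intertwines $S$ with the normal operator $M_t\oplus\frac12$, where $M_t$ is multiplication by $t$. Thus $S$ is subnormal, and Lemma \ref{obs} applies with $e=(0,1)$.
\end{proof}

The conjecture becomes true if one is allowed to add finitely many eigenvalues. When the minimal normal extension of the pure part has no eigenvalues, the following is a consequence of Yakubovich's theorem.

\begin{cor}\label{stable}
Let $\Phi$ be rational. Then $T_\Phi$ is subnormal if and only if, for some normal operator $N'$ with finite spectrum, $T_\Phi\oplus N'$ is unitarily equivalent to the direct sum of a normal operator and an analytic block Toeplitz operator with normal symbol.
\end{cor}

\begin{proof}
Sufficiency is clear. For necessity, use the notation of Theorem \ref{main}, and let $T_1$ be the restriction of $T$ to $\mathcal H_1:=\cA\oplus\cK$.

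In a normal extension of $T_1$, the reducing subspace generated by $\cA$ carries the minimal normal extension of $T|_\cA$. So it can be identified with a subspace of $\Pi L^2_{\C^n}$, on which the extension acts as multiplication by $\Phi$. The projection $E$ of $\mathcal H_1$ onto the complementary subspace is finite dimensional and invariant, so the extension restricts to a normal matrix $N_0$ on $E$. We obtain an isometry
$$
f\mapsto(Jf,Yf)\in\Pi L^2_{\C^n}\oplus E
$$
that intertwines $T_1$ with $M_\Phi\oplus N_0$. Here $Jf=f$ and $Yf=0$ for $f\in\cA$.

Let $p$ be the characteristic polynomial of $A$. For $f\in\cK$ we have $p(T)f\in\cA$, so $p(\Phi)Jf=p(T)f$, which is a rational function. Since $\Pi$ involves no constant factor, the rational matrix $p(\Phi)\Pi+I-\Pi$ is invertible over $\C(z)$. Hence $Jf$ is rational. As $\theta\Pi\Hn\subseteq\cA$, there is a nonconstant finite Blaschke product $u$ with $uJ\mathcal H_1\subseteq\cA$.

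Now put
$$
\mathcal H':=\{(Jf,\ Yf+zh):\ f\in\mathcal H_1,\ h\in H^2_E\}\subseteq L^2_{\C^n}\oplus H^2_E .
$$
The restriction $T'$ of $M_\Phi\oplus(I\otimes N_0)$ to $\mathcal H'$ is unitarily equivalent to $T_1\oplus(I\otimes N_0)$. The isometry $M_u\oplus M_z$ maps $\mathcal H'$ into $\cA\oplus zH^2_E\subseteq\mathcal H'$, so its restriction to $\mathcal H'$ is a unilateral shift. Its range contains $u\cA\oplus z^2H^2_E$, so the multiplicity is finite. This shift commutes with $T'$. Therefore $T'$ is unitarily equivalent to an analytic block Toeplitz operator, whose symbol is normal because $T'$ is hyponormal. Take $N':=I\otimes N_0$.
\end{proof}

We next show that rationality cannot be dropped from Corollary \ref{rat}. Thus the remainder in Theorem \ref{main} can be infinite dimensional and non-normal even when $\cA=\{0\}$.

\begin{thm}\label{nonrat}
There is $\Phi\in L^\infty_{M_3}$, with $\Phi$ and $\Phi^*$ of bounded type and $\chi_\Phi=\lambda^3-1$, such that $T_\Phi$ satisfies (i) and (ii) but is not normal.
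\end{thm}

\begin{proof}
Identify $\D$ conformally with the half-plane $\operatorname{Re}s>0$, and fix a small $\epsilon>0$. Put $\epsilon_k:=\epsilon(1-2^{-k-1})$ for $k\ge0$ and $\epsilon_k:=0$ for $k<0$. Let $x_0:=1$ and $x_{k+1}:=x_k/\epsilon_k$. Define three pairwise coprime Blaschke products
$$
\theta_j(s):=\prod_{k\equiv j\ (\mathrm{mod}\ 3)}\frac{x_k-s}{x_k+s}\qquad(j\in\mathbb Z/3).
$$
Let $k\equiv j$. Counting negative factors shows that $\theta_{j+1}(x_k)/\theta_{j-1}(x_k)=\sigma_je^{-\delta_k}$, where $\sigma_j=\pm1$ depends only on $j$, and
$$
\delta_k=\sum_{l\ge1}\eta_l\bigl[L(u_{k,l})-L(u_{k-l,l})\bigr].
$$
Here $L(t):=\log\frac{1+t}{1-t}$, $u_{k,l}:=\epsilon_k\cdots\epsilon_{k+l-1}$, and $\eta_l=0,1,-1$ for $l\equiv0,1,2$.

The term $l=1$ equals $2^{-k}\epsilon(1+O(\epsilon^2))$. For the other terms, use
$$
\epsilon^l(1-2^{l-k})\le u_{k-l,l}\le u_{k,l}\le\epsilon^l .
$$
It follows that $\delta_k=2^{-k}(\epsilon+O(\epsilon^2))$, uniformly in $k$.

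The matrix $E_{kl}:=4x_kx_l/(x_k+x_l)^2$ has unit diagonal, and $E_{kl}\le4\epsilon^{|k-l|}$. So it acts as $I+O(\epsilon)$ on sequences with the norm $\sup_k2^k|c_k|$. For small $\epsilon$, the system $\sum_lE_{kl}c_l=\delta_k$ thus has a solution $c_l=2^{-l}(\epsilon+O(\epsilon^2))>0$. Put
$$
\gamma(s):=\exp\Bigl(-\sum_{l\ge0}\frac{4c_l}{s/x_l+2+x_l/s}\Bigr).
$$
Then $\gamma\in H^\infty$, $|\gamma|<1$ a.e. on the boundary, and $\gamma(x_k)=e^{-\delta_k}$. Consequently
$$
\theta_{j+1}-\sigma_j\gamma\,\theta_{j-1}\in\theta_jH^\infty .
$$

Let $(e_j)$ be the standard basis of $\C^3$, and define
$$
\Phi e_j:=\theta_{j+1}\overline\theta_j\,e_{j+1},\qquad Ke_{j-1}:=\sigma_j\gamma\,e_{j+1}.
$$
Then $\Phi$ is unitary-valued, $\chi_\Phi=\lambda^3-1$, and $\Phi-K\Phi^*\in H^\infty_{M_3}$. So $T_\Phi$ is hyponormal. Since $K$ is a strict contraction a.e., Lemma \ref{basic} gives
$$
\ker[T_\Phi^*,T_\Phi]=\ker H_{\Phi^*}=\theta_0H^2\oplus\theta_1H^2\oplus\theta_2H^2 .
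$$
This is a proper subspace, and it is invariant under $\Phi$.
\end{proof}

\begin{rem}
Theorem \ref{nonrat} concerns hypotheses (i) and (ii); we do not claim that the operator is subnormal. We have not been able to decide whether a {\it subnormal} $T_\Phi$, with $\Phi$ of bounded type but not rational, must be normal when $m(\Phi)=0$.
\end{rem}

\section{Scalar Toeplitz operators with finite rank self-commutators}

Cowen \cite{Co1} observed that a non-analytic Toeplitz operator can be unitarily equivalent to an analytic one. It is therefore natural to test Conjecture B up to unitary equivalence. It fails even in that weaker form.

Define
$$
a(t):=t^2-20t+4,\qquad b(t):=4t^2-20t+1,\qquad\rho(t):=\frac{t\,a(t)}{b(t)},\qquad\psi(t):=(t-16)\,a(t).
$$
On $\T$ we have $\rho=tB/\overline B$ with $B:=20-t-4\overline t$. Here $\operatorname{Re}B\ge15$, and the angular derivative of $B$ has modulus at most $5$. So $\arg\rho$ has derivative at least $\frac13$, and $\rho|_\T$ is a real-analytic diffeomorphism of $\T$.

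\begin{thm}\label{conjB}
Let $\phi:=\psi\circ(\rho|_\T)^{-1}$. Then $T_\phi$ is subnormal and $\operatorname{rank}[T_\phi^*,T_\phi]\le3$. It is not unitarily equivalent to the direct sum of a normal operator and an analytic block Toeplitz operator. In particular, Conjecture B is false.
\end{thm}

\begin{proof}
Expanding both sides shows that $(t-16)b^2+(1-16t)a^2=225\,t(b+ta)$, that is,
\begin{equation}\label{line}
\psi(t)+\rho(t)^3\psi(1/t)=225\bigl(\rho(t)+\rho(t)^2\bigr).
\end{equation}
Hence $\phi+z^3\overline\phi\in H^\infty$. So $\|H_{\overline\phi}f\|^2-\|H_\phi f\|^2$ is the sum of the squared moduli of three Fourier coefficients of $\overline\phi f$, and the self-commutator has rank at most $3$. In four steps, we now identify $T_\phi$ with multiplication by $\psi$ on a subspace of an $L^2$-space.

\medskip
STEP 1: {\it The roots of $\rho(t)=z$.} This equation is the cubic
\begin{equation}\label{cubic}
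t^3-(20+4z)t^2+(4+20z)t-z=0 .
\end{equation}
We have $\rho(1/\overline t)=1/\overline{\rho(t)}$. So for $z\in\T$ the roots are $t_0\in\T$, $t_1\in\D$ and $t_2=1/\overline{t_1}$, and $\phi(z)=\psi(t_0)$. For $z\notin\T$ there is no root on $\T$. Looking at $z=0$ and using the symmetry, we find two roots in $\D$ when $|z|<1$, and one when $|z|>1$.

Consequently $t_1$ extends holomorphically to $\{|z|\ge1\}\cup\{\infty\}$, with values in $\D$. Its value $t_\infty:=t_1(\infty)$ is the zero of $b$ in $\D$. Likewise, $t_2$ extends holomorphically to $\overline\D$, with values outside $\overline\D$, and $t_2(0)=1/t_\infty$. For $z\in\overline\D$ we write $t_0,t_1$ for the other two roots. Symmetric holomorphic expressions in $t_0,t_1$ are holomorphic near $\overline\D$.

Put $\lambda_j:=\psi(t_j)$. Modulo (\ref{cubic}), $\psi$ equals the quadratic $zb-16a$. Since $t_0+t_1+t_2=20+4z$, we obtain, for $\{i,j,k\}=\{0,1,2\}$,
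\begin{equation}\label{dd}
\lambda_i-\lambda_j=(t_i-t_j)\,\ell(t_k),\qquad\ell(t):=4\bigl[z(4z-1)+(4-z)t\bigr].
\end{equation}
Vi\`ete's formulas give
\begin{equation}\label{disc}
\ell(t_0)\ell(t_1)\ell(t_2)=43200\,z^3(1+z).
\end{equation}
At $z=0$ we have $\ell(t)=16t$, and at $z=-1$ we have $\ell(t)=20(1+t)$. Since $|t_2|>1$, it follows from (\ref{disc}) that $\ell(t_2)$ has no zero for $z\in\overline\D$. At $z=-1$ the cubic is $(t+1)(t^2-17t+1)$, so that
$$
t_0=-1,\qquad t_1=t_*:=\frac{17-\sqrt{285}}2,\qquad t_2=1/t_* .
$$

\medskip
STEP 2: {\it An intertwining map.} Let $\mathcal F$ be the space of functions holomorphic near $\overline\D$ and vanishing at $t_\infty$. For $F\in\mathcal F$ put $F_j:=F(t_j)$ and
$$
VF:=\frac{F_0-F_1}{\lambda_0-\lambda_1}.
$$
By STEP 1, $VF$ is holomorphic near $\overline\D$. On $\T$ we have $\phi\,VF=V(\psi F)-F_1$. The function $F_1$ is holomorphic for $|z|\ge1$ and vanishes at $\infty$, so it is orthogonal to $H^2$. Therefore
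\begin{equation}\label{inter}
T_\phi VF=V(\psi F).
\end{equation}

\medskip
STEP 3: {\it The range of $V$ contains every polynomial $f$.} Write $\phi f=f_++f_-$ with $f_+:=T_\phi f$. Since $\phi$ is real-analytic, both summands extend holomorphically across $\T$. Put $\sigma:=\lambda_0+\lambda_1$, which is holomorphic near $\overline\D$.

The closed disk is the union of the compact sets
$$
U_+:=\{t\in\overline\D:\ |\rho(t)|\le1\},\qquad U_-:=t_1\bigl(\{|z|\ge1\}\cup\{\infty\}\bigr),
$$
which meet along the curve $t_1(\T)$. Define
$$
F:=f_+\circ\rho+(\psi-\sigma\circ\rho)\,(f\circ\rho)\quad\hbox{on }U_+,\qquad F:=-f_-\circ\rho\quad\hbox{on }U_- .
$$
Each expression is holomorphic near its set. They agree on $t_1(\T)$, because $f_+-\lambda_0f=-f_-$ on $\T$. Also $F(t_\infty)=-f_-(\infty)=0$. Thus $F\in\mathcal F$, and the first expression gives $VF=f$.

\medskip
STEP 4: {\it The norm of $VF$.} We claim that
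\begin{equation}\label{norm}
\|VF\|^2=\int_\T\frac{|F_0|^2}{|\lambda_0-\lambda_1|^2}\,\frac{|dz|}{2\pi}+\kappa\,|F(t_*)|^2,\qquad\kappa:=\frac1{2160\sqrt{285}} .
\end{equation}
Put $g(t):=\overline{F(1/\overline t)}$ and $g_j:=g(t_j)$ for $j=0,2$. Put also $q_j:=z^3/\prod_{i\ne j}(\lambda_j-\lambda_i)$, so that $q_0+q_1+q_2=0$.

Let $z\in\T\setminus\{-1\}$. Then $\overline{F_0}=g_0$ and $\overline{F_1}=g_2$. By (\ref{line}),
$$
\overline{\lambda_0-\lambda_1}=-\overline z^{\,3}(\lambda_0-\lambda_2),\qquad
\overline{\lambda_1-\lambda_2}=-\overline z^{\,3}(\lambda_2-\lambda_1).
$$
Hence $q_0=-|\lambda_0-\lambda_1|^{-2}$ and $\overline{q_1}=q_2$. It follows that
\begin{equation}\label{split}
|VF|^2=-q_0(F_0-F_1)(g_0-g_2)=\frac{|F_0|^2}{|\lambda_0-\lambda_1|^2}+2\operatorname{Re}X,
\end{equation}
where $X:=g_2(q_0F_0+q_1F_1)$. By (\ref{dd}) and (\ref{disc}),
$$
(1+z)X=\frac{g_2}{43200}\cdot\frac{W(t_0)-W(t_1)}{t_0-t_1},\qquad W(t):=\frac{\ell(t)F(t)}{t-t_2}.
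$$
The right-hand side is holomorphic near $\overline\D$. It vanishes at $z=0$, where $g_2=\overline{F(t_\infty)}=0$. At $z=-1$ we have
$$
g_2=\overline{F(t_*)},\qquad W(t_0)=0,\qquad W(t_1)=-\frac{20(1+t_*)F(t_*)}{\sqrt{285}},
$$
so its value there is $-\kappa|F(t_*)|^2$. Thus
$$
X=\kappa|F(t_*)|^2\,\frac z{1+z}+X_0,
$$
where $X_0$ is holomorphic near $\overline\D$ and $X_0(0)=0$. Since $2\operatorname{Re}\frac z{1+z}=1$ on $\T\setminus\{-1\}$, integrating (\ref{split}) gives (\ref{norm}).

\medskip
The change of variable $t=t_0(z)$ turns (\ref{norm}) into $\|VF\|^2=\int|F|^2d\mu$. Here $\mu$ is the sum of a measure on $\T$ with a positive continuous density and the point mass $\kappa\delta_{t_*}$. By STEP 3, $V$ extends to a unitary operator from the closure $\mathcal H$ of $\mathcal F$ in $L^2(\mu)$ onto $H^2$. By (\ref{inter}), $T_\phi$ is unitarily equivalent to the restriction to $\mathcal H$ of multiplication by $\psi$ on $L^2(\mu)$. So $T_\phi$ is subnormal.

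The number $\psi(t_*)$ is a simple eigenvalue of this normal operator, and its eigenvector is the indicator function of $\{t_*\}$. This vector is not in $\mathcal H$, because evaluation at $t_*$ is continuous on $H^2$. It is not orthogonal to $\mathcal H$, because $t_*\ne t_\infty$. Lemma \ref{obs} completes the proof.
\end{proof}

\begin{rem}
By Abrahamse's Theorem, the symbol $\phi$ is not of bounded type. Nakazi and Takahashi \cite[Theorem 15]{NT} proved that a subnormal $T_\phi$ is normal or analytic if $\phi=q\overline\phi$ for a finite Blaschke product $q$. Theorem \ref{conjB} shows that this does not extend to symbols $\phi=q\overline\phi+g$ with $g\in H^\infty$.

The introduction of \cite{ACP} quotes such an extension under the additional hypothesis $gH^2\subseteq\operatorname{ran}T_\phi$. We have not seen the original statement. In the form quoted it is incompatible with Theorem \ref{conjB}, since adding a large constant to $\phi$ preserves the form $q\overline\phi+g$ and makes $T_\phi$ invertible.
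\end{rem}

\begin{thebibliography}{ACHLP}

\bibitem[Ab]{Ab} M.B. Abrahamse, \textit{Subnormal Toeplitz operators and functions of bounded type}, Duke Math. J. \textbf{43} (1976), 597--604.

\bibitem[ACHLP]{ACHLP} M. Abhinand, R.E. Curto, I.S. Hwang, W.Y. Lee and T. Prasad, \textit{Subnormal block Toeplitz operators}, arXiv:2605.02186.

\bibitem[ACP]{ACP} M. Abhinand, R.E. Curto and T. Prasad, \textit{Hyponormal block Toeplitz operators with finite rank self-commutators}, arXiv:2605.02214.

\bibitem[Con]{Con} J.B. Conway, \textit{The Theory of Subnormal Operators}, Amer. Math. Soc., Providence, 1991.

\bibitem[Co1]{Co1} C. Cowen, \textit{More subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{367} (1986), 215--219.

\bibitem[Co2]{Co2} C. Cowen, \textit{Hyponormality of Toeplitz operators}, Proc. Amer. Math. Soc. \textbf{103} (1988), 809--812.

\bibitem[CoL]{CoL} C. Cowen and J. Long, \textit{Some subnormal Toeplitz operators}, J. Reine Angew. Math. \textbf{351} (1984), 216--220.

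\bibitem[CHKL]{CHKL} R.E. Curto, I.S. Hwang, D. Kang and W.Y. Lee, \textit{Subnormal and quasinormal Toeplitz operators with matrix-valued rational symbols}, Adv. Math. \textbf{255} (2014), 562--585.

\bibitem[CHL1]{CHL1} R.E. Curto, I.S. Hwang and W.Y. Lee, \textit{Which subnormal Toeplitz operators are either normal or analytic?}, J. Funct. Anal. \textbf{263} (2012), 2333--2354.

\bibitem[CHL2]{CHL2} R.E. Curto, I.S. Hwang and W.Y. Lee, \textit{Abrahamse's Theorem for matrix-valued symbols and subnormal Toeplitz completions}, arXiv:1301.6901.

\bibitem[CHL3]{CHL3} R.E. Curto, I.S. Hwang and W.Y. Lee, \textit{Matrix functions of bounded type: an interplay between function theory and operator theory}, Mem. Amer. Math. Soc. \textbf{260} (2019), no. 1253.

\bibitem[CHL4]{CHL4} R.E. Curto, I.S. Hwang and W.Y. Lee, \textit{Operator-valued rational functions}, arXiv:2110.11863.

\bibitem[GHR]{GHR} C. Gu, J. Hendricks and D. Rutherford, \textit{Hyponormality of block Toeplitz operators}, Pacific J. Math. \textbf{223} (2006), 95--111.

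\bibitem[Hal]{Hal} P.R. Halmos, \textit{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem[LKMV]{LKMV} M.S. Liv\v sic, N. Kravitsky, A.S. Markus and V. Vinnikov, \textit{Theory of Commuting Nonselfadjoint Operators}, Kluwer, Dordrecht, 1995.

\bibitem[Mc]{Mc} N.H. McCoy, \textit{Rings and Ideals}, Carus Math. Monographs 8, Math. Assoc. Amer., 1948.

\bibitem[NT]{NT} T. Nakazi and K. Takahashi, \textit{Hyponormal Toeplitz operators and extremal problems of Hardy spaces}, Trans. Amer. Math. Soc. \textbf{338} (1993), 753--769.

\bibitem[Ya]{Ya} D.V. Yakubovich, \textit{Real separated algebraic curves, quadrature domains, Ahlfors type functions and operator theory}, J. Funct. Anal. \textbf{236} (2006), 25--58.

\bibitem[ZLZ]{ZLZ} S. Zhu, Y. Lu and C. Zu, \textit{Which hyponormal block Toeplitz operators are either normal or analytic?}, arXiv:2308.01373.

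\end{thebibliography}
\end{document}
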